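\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[Nonradial solutions with compact support]{Nonradial sign changing solutions with compact connected support for an equation with a $p$-Laplace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the compactly supported solutions of $\Delta_pu+f(u)=0$ are not all superpositions of radial ones. For every $p>1$, every dimension $N\ge2$ and every large $k$, we construct a solution with compact connected support and exactly $k+1$ nodal domains which is not even locally radial. The nonlinearity need not be odd, but has to admit nondegenerate ground states. We verify this condition for the difference of two powers in the whole subcritical range of compact support. The proof treats ground states as balls which interact by contact.
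\end{abstract}

\maketitle

\section{Introduction}

This paper is about compactly supported solutions of
\begin{equation}\label{eq}
\Delta_pu+f(u)=0\quad\text{in }\R^N,\qquad N\ge2,\quad p>1.
\end{equation}
Solutions are weak solutions of class $C^1$. Dolbeault, Garc\'ia-Huidobro and Man\'asevich \cite{DGM} proved, for a large class of nonlinearities, that there are radial ones with any number of nodes. Translates of these with disjoint supports can be added, so nonradial solutions exist for a trivial reason. The real question is whether there is anything else. We call $u$ \emph{locally radial} if $\{\nabla u\neq0\}$ is a disjoint union of open annuli, in each of which $u$ is radial about the center. All the superpositions just described are locally radial. We look for solutions which are not.

A \emph{ground state} is a radial solution $Q$ whose support is a ball $\overline B_R$, with $|Q|'<0$ on $(0,R)$ and $Q(0)f(Q(0))>0$. Set
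\[
z=|Q'|,\qquad\sigma=(p-1)\,r^{N-1}z^{p-2}.
\]
We say that $Q$ is \emph{nondegenerate} if $w=0$ is the only bounded solution of
\begin{equation}\label{nd}
(\sigma w')'+r^{N-1}f'(Q)\,w=0\quad\text{on }(0,R),\qquad\lim_{r\to0}\sigma w'=0.
\end{equation}
With $F(s)=\int_0^sf$, our hypotheses are the following.
\begin{itemize}
\item[(H1)] $f\in C(\R)\cap C^1(\R\setminus\{0\})$ and $f(0)=0$.
\item[(H2)] $f$ is strictly decreasing on some interval $[-a,a]$, $a>0$.
\item[(H3)] $|F|^{-1/p}$ is integrable on $[-a,a]$.
\item[(H4)] There are nondegenerate ground states $Q_+\ge0$ and $Q_-\le0$.
\end{itemize}

Our main result is Theorem~\ref{main}: \emph{under {\rm(H1)--(H4)}, for every large $k$, equation \eqref{eq} has a solution with compact connected support and exactly $k+1$ nodal domains which is not locally radial.} By Theorem~\ref{powers}, this applies without any further assumption to
\begin{equation}\label{model}
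f(u)=|u|^{q-2}u-|u|^{m-2}u,\qquad1<m<p,\quad m<q<p^*,
\end{equation}
where $p^*=Np/(N-p)$ if $p<N$, and $p^*=\infty$ otherwise.

Section~\ref{S:csp} contains a local compact support principle. Section~\ref{S:gs} studies the linearization at a ground state. In Section~\ref{S:red} we reduce \eqref{eq}, near any finite family of slightly overlapping ground states, to a problem in finite dimension, with estimates independent of the size of the family. The main theorem is proved in Section~\ref{S:ex}. Section~\ref{S:app} treats \eqref{model} and gives a consequence for steady Euler flows. The Appendix shows that any ground state becomes nondegenerate after an arbitrarily small perturbation of $f$. We do not know whether nondegeneracy can be dropped from (H4).

\medskip
Radial nodal solutions with compact support were found for $p=2$ in \cite{BDO}. For \eqref{model} with $p=q=2$ they are unique, up to sign, once the number of nodes is given \cite{ZZ1}. For \emph{nonnegative} solutions, compact support forces radial or locally radial symmetry: see \cite{Gui,CEF,SZ,Brock}. Our theorem shows that the sign condition in these results cannot be removed. In the plane, for $p=2$, Enciso, Fern\'andez and Ruiz \cite{EFR} proved local radial symmetry for compactly supported solutions of class $C^3$. We shall see that this fails in $C^{2,\alpha}$ for every $\alpha<1$.

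For $p=2$ and exponentially decaying solutions, the existence of nonradial solutions is a question raised by Berestycki and Lions \cite{BL}. For odd $f$ and $N\ge4$ one can work in a class of antisymmetric functions \cite{BW,LU,Med}. Low dimensions were reached by gluing ground states \cite{MPW,AMPW}. Very recently Teng and Wang \cite{TW} treated $N=3$ under the conditions of \cite{BL}, by a local minimax argument which produces $k$ negative peaks and a multiple of $k$ positive peaks. Our configuration is of the same type, and the idea of balancing attraction against repulsion comes from \cite{MPW}.

These gluing constructions use the tails of the ground states. Here there are no tails. Two bumps interact only where their free boundaries collide, the linearized operator is singular there, and the desired solutions have to be separated from a continuum of trivial superpositions nearby. The obstacles to a Lyapunov--Schmidt reduction are described in \cite{ZZ2} for sublinear absorption and in \cite{WZ} for the $p$-Laplacian. We avoid them by linearizing only inside the supports, and using the comparison principle everywhere else. We then maximize the reduced energy, as in \cite{GW,LNW}. No expansion of the interaction energy is needed.

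\medskip
We write $u^\pm=\max(\pm u,0)$, $p'=p/(p-1)$, $\langle u,v\rangle=\int uv\,dx$ and
\[
\mathcal L(u)=\tfrac1p|\nabla u|^p-F(u),\qquad J(u)=\int_{\R^N}\mathcal L(u)\,dx.
\]
A \emph{nodal domain} is a component of $\{u\ne0\}$. A zero is \emph{regular} if $\nabla u\neq0$ there. The open set $\mathcal O(u)=\{u\ne0\}\cup\{\nabla u\ne0\}$ is dense in the support of $u$. We use freely the interior $C^{1,\alpha}$ estimates for bounded functions with bounded $p$-Laplacian \cite{DiB,Tol}.

\section{Compact support principle}\label{S:csp}

By (H2), the weak comparison principle holds for solutions with values in $[-a,a]$. The first lemma is a standard local form of the principle of \cite{PSZ}.

\begin{lemma}\label{csp}
For every $\eta>0$ there is $\eps\in(0,a)$ with the following property. If $u\in W^{1,p}(B_\eta(y))$ is continuous, satisfies $u\le\eps$ and solves \eqref{eq} in $\{u>0\}$, then $u(y)\le0$. The same holds with the signs reversed.
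\end{lemma}

\begin{proof}
We may assume that $\eta$ is small. Define $b:[0,\eta]\to[0,a]$ by $\int_0^{b(s)}(p'|F|/N)^{-1/p}=s$. Then $b(0)=b'(0)=0$ and $((b')^{p-1})'=|f(b)|/N$. The right hand side is increasing, so $(b')^{p-1}\le s\,|f(b)|/N$. Hence $b(|x-y|)$ is a supersolution of \eqref{eq}, and any $\eps<b(\eta)$ will do.
\end{proof}

\begin{lemma}\label{split}
Let $u$ be a solution of \eqref{eq}.
\begin{itemize}
\item[$(i)$] If $O$ is a union of components of $\mathcal O(u)$, then $u\,\mathbf 1_O$ is a solution.
\item[$(ii)$] The tensor $T=|\nabla u|^{p-2}\nabla u\otimes\nabla u-\mathcal L(u)\,I$ is divergence free.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\Delta_pu\in L^2_{\rm loc}$, the field $X=|\nabla u|^{p-2}\nabla u$ belongs to $W^{1,2}_{\rm loc}$, by \cite{CM}. It is continuous and vanishes on $\partial O$, so $\operatorname{div}(X\mathbf 1_O)=\mathbf 1_O\operatorname{div}X$. This proves $(i)$. Next, $T$ is a $C^1$ function of $(X,u)$, so $T\in W^{1,2}_{\rm loc}$. In $\{\nabla u\ne0\}$ we have $\operatorname{div}T=(\Delta_pu+f(u))\nabla u=0$. On $\{\nabla u=0\}$ the derivatives of $X$ and $u$ vanish almost everywhere.
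\end{proof}

\section{Properties of the ground states}\label{S:gs}

Let $Q$ be a ground state with support $\overline B_R$. We take $Q\ge0$; the other case follows on replacing $f(s)$ by $-f(-s)$. From $(r^{N-1}z^{p-1})'=r^{N-1}f(Q)$ we see that $Q\in C^3(0,R)$, that $z$ is comparable to $r^{1/(p-1)}$ near $0$, and that $z$ decreases to $0$ near $R$. Moreover $(z^{p-1})'\to0$ as $r\to R$, that is, $(1/z)'=o(z^{-p})$. Therefore
\begin{equation}\label{edge}
z(r)\int_{R/2}^rz^{-p}\,ds\to\infty\quad\text{as }r\to R.
\end{equation}

The linearized operator is
\[
Lw=-\operatorname{div}(A\nabla w)-f'(Q)\,w,\qquad A=z^{p-2}\Big(I+(p-2)\frac{x\otimes x}{|x|^2}\Big).
\]
Let $\zeta=rz$. Differentiating the equation along translations and dilations, we obtain in $B_R\setminus\{0\}$
\begin{equation}\label{sym}
L(\partial_jQ)=0,\qquad L\zeta=-p\,f(Q).
\end{equation}

\begin{lemma}\label{decay}
If $w$ is a bounded solution of $Lw=0$ in an annulus $\{r_0<|x|<R\}$, then $|w|\le Cz$ near $\partial B_R$.
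\end{lemma}

\begin{proof}
Fix $r_1\in(r_0,R)$ with $Q(r_1)<a$. For $|x|>r_1$ we have $f'(Q)\le0$ and $L\zeta\ge0$. The function $Y=\zeta\int_{r_1}^r(\sigma\zeta^2)^{-1}ds$ satisfies $LY=(Y/\zeta)L\zeta\ge0$, and $Y\to\infty$ as $r\to R$ by \eqref{edge}. If $|w|\le C\zeta$ on $|x|=r_1$, the maximum principle gives $|w|\le C\zeta+\eps Y$ for every $\eps>0$.
\end{proof}

Let $\mathcal H$ be the space of bounded functions $w\in H^1_{\rm loc}(B_R\setminus\{0\})$ which vanish near $\partial B_R$ and satisfy $\int z^{p-2}|\nabla w|^2<\infty$. On $\mathcal H$ we consider
\[
\mathcal B(v,w)=\int\big(A\nabla v\cdot\nabla w-f'(Q)\,v\,w\big)\,dx.
\]
Let $\mathcal T\subset\mathcal H$ consist of the smooth functions which are constant near $0$. Every $w\in\mathcal H$ is a limit, in $L^2$ and in energy, of elements of $\mathcal T$ supported in a fixed compact subset of $B_R$. Indeed, let $\bar w$ be the mean of $w$ on $\{\eps<|x|<2\eps\}$, and cut off $w-\bar w$ across this annulus. The weight is comparable to a constant there, so Poincar\'e's inequality shows that the error tends to $0$ with $\eps$. It remains to mollify.

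\begin{lemma}\label{form}
There are $d\ge0$ and radial functions $\psi_1,\dots,\psi_d\in\mathcal T$ such that $\mathcal B(\psi_l,\psi_{l'})=-\delta_{ll'}$ and, with $Z_l=-L\psi_l$,
\[
\mathcal B(w,w)+\sum_{l=1}^d\langle Z_l,w\rangle^2\ge0\quad\text{for all }w\in\mathcal H.
\]
\end{lemma}

\begin{proof}
It is enough to consider $w\in\mathcal T$. Radial functions and functions with zero spherical means are $\mathcal B$-orthogonal. If $w$ has zero spherical means, it vanishes near $0$. Poincar\'e's inequality on the sphere and the first identity in \eqref{sym} then give
\[
\mathcal B(w,w)\ge\int_{S^{N-1}}\int_0^R\sigma z^2\,|\partial_r(w/z)|^2\,dr\,d\omega\ge0.
\]

Let $Q(r_0)=a$, so that $f'(Q)\le0$ on $(r_0,R)$. If a radial $\psi\in\mathcal T$ vanishes at the nonzero points of a fine enough partition of $[0,r_0]$, then $\mathcal B(\psi,\psi)\ge0$. This follows from Poincar\'e's inequality on each interval. On the first one, $[0,\eps]$, it reads
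\[
\int_0^\eps r^{N-1}\psi^2\,dr\le\int_0^\eps\frac{s^N}{N\sigma}\,ds\int_0^\eps\sigma\,|\psi'|^2\,dr,
\]
and $s^N/\sigma$ is bounded near $0$. Hence the spaces of radial functions of $\mathcal T$ on which $\mathcal B$ is negative definite have bounded dimension. Take a maximal one, with a basis $(\psi_l)$ normalized as stated. For radial $w$, the function $v=w-\sum\langle Z_l,w\rangle\psi_l$ is $\mathcal B$-orthogonal to this space. Thus $0\le\mathcal B(v,v)=\mathcal B(w,w)+\sum\langle Z_l,w\rangle^2$.
\end{proof}

Fix a nonzero $\chi\in C_c^\infty(0,R)$ with $\chi\ge0$, and set $Z_{d+j}=\chi(|x|)\,x_j$ for $1\le j\le N$. The matrix $\langle Z_{d+j},\partial_iQ\rangle$ is a negative multiple of the identity. We write $Z=(Z_1,\dots,Z_{d+N})$. Choose $\rho<R$ such that $Q(\rho)\le a/4$ and all the $\psi_l$ and $Z_l$ are supported in $B_\rho$. We call $\overline B_\rho$ the \emph{core} of $Q$.

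The next result replaces the invertibility of $L$. Near $\partial B_R$ it requires only a uniform bound.

\begin{prop}\label{lin}
Let $Q$ be nondegenerate. Let $u_j,v_j\in C^1(B_R)$, $0<\omega_j\to0$ and $w_j=(u_j-v_j)/\omega_j$. Assume that $|w_j|\le1$ in $B_R$ and that, uniformly on each ball $B_{R'}$ with $R'<R$,
\begin{itemize}
\item[$(a)$] $u_j,v_j\to Q$ and $\Delta_pu_j,\Delta_pv_j\to-f(Q)$;
\item[$(b)$] $\Delta_pv_j-\Delta_pu_j=\omega_j\big(c_jw_j-2Z\cdot\langle Z,w_j\rangle+o(1)\big)$, where $c_j=O(1)$, $c_j\le f'(Q)+o(1)$ in the core, and $c_j=f'(Q)+o(1)$ outside the core.
\end{itemize}
Then $w_j\to0$ locally uniformly in $B_R$.
\end{prop}

\begin{proof}
\emph{Step 1: the limit equation.} By $(a)$, $u_j,v_j\to Q$ in $C^1_{\rm loc}(B_R)$. On compact subsets of $B_R\setminus\{0\}$, $(b)$ is therefore a uniformly elliptic linear equation for $w_j$, whose matrix converges uniformly to $A$. Along a subsequence, $w_j\to w$ locally uniformly and weakly in $H^1_{\rm loc}(B_R\setminus\{0\})$. Outside the core $Lw=0$, so $|w|\le Cz$ near $\partial B_R$ by Lemma~\ref{decay}.

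Let $\Gamma_\eps(s)=(|s|-\eps)^+\operatorname{sign}s$ and $w^\eps=\Gamma_\eps(w)$. Choose $R'\in(\rho,R)$ such that $|w|<\eps$ for $|x|\ge R'$. For large $j$, we may test $(b)$ with $\Gamma_\eps(w_j)\mathbf 1_{B_{R'}}$. The integrand on the left is nonnegative, so lower semicontinuity applies after removing any small ball about $0$. On the right we use $w_j\Gamma_\eps(w_j)\ge0$. We get
\[
\int A\nabla w^\eps\cdot\nabla w^\eps\le\int f'(Q)\,w\,w^\eps-2\langle Z,w\rangle\cdot\langle Z,w^\eps\rangle.
\]
In particular $w^\eps\in\mathcal H$. We have $|w-w^\eps|\le\eps$, and outside the core $f'(Q)ww^\eps\le f'(Q)(w^\eps)^2$. Hence
\[
\big[\mathcal B(w^\eps,w^\eps)+|\langle Z,w^\eps\rangle|^2\big]+|\langle Z,w^\eps\rangle|^2\le C\eps.
\]
The form in brackets is nonnegative by Lemma~\ref{form}. Letting $\eps\to0$, and using the Cauchy--Schwarz inequality for this form, we find
\[
\langle Z,w\rangle=0\qquad\text{and}\qquad\mathcal B(w,\varphi)=0\quad\text{for all }\varphi\in\mathcal T.
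\]

\emph{Step 2: $w=0$.} The spherical mean of $w$ solves \eqref{nd}. The condition at $0$ holds because $\varphi$ may be a nonzero constant near the origin. So this mean vanishes. Let $y(r)$ be the coefficient of $w$ on a spherical harmonic with eigenvalue $\mu\ge N-1$. By \eqref{sym}, $\Theta=y/z$ satisfies
\begin{equation}\label{Theta}
(\sigma z^2\Theta')'=(\mu-N+1)\,r^{N-3}z^p\,\Theta.
\end{equation}
If $\Theta\Theta'>0$ at some $r_0$, then $\sigma z^2|\Theta|'\ge c>0$ on $(r_0,R)$. By \eqref{edge}, this contradicts $|y|\le Cz$. If $\Theta\Theta'<0$ at $r_0$, then $\sigma z^2|\Theta|'\le-c<0$ on $(0,r_0)$. Since $\sigma z^2$ is comparable to $r^{N-1+p'}$ near $0$, this gives $|y|\ge c'r^{1-N}$ near $0$, which is also impossible. So $\Theta$ is constant, and it is zero if $\mu>N-1$. Thus $w$ is a linear combination of the $\partial_iQ$, and $\langle Z,w\rangle=0$ gives $w=0$.

\emph{Step 3: the origin.} In a fixed ball about $0$ and for large $j$, we have $-\Delta_pv_j\ge c>0$ and $|\Delta_pu_j-\Delta_pv_j|\le C\omega_j$. On a smaller ball $B_\eps$, consider
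\[
\bar v=v_j+K\omega_j\big(v_j-\inf_{B_\eps}v_j\big)+\omega_j\max_{\partial B_\eps}|w_j|.
\]
For a constant $K$ independent of $\eps$ and $j$, we have $-\Delta_p\bar v=-(1+K\omega_j)^{p-1}\Delta_pv_j\ge-\Delta_pu_j$. Hence $u_j\le\bar v$ in $B_\eps$. Exchanging $u_j$ and $v_j$, we conclude that $\limsup_j\sup_{B_\eps}|w_j|\le K\operatorname{osc}_{B_\eps}Q$. The right hand side tends to $0$ with $\eps$.
\end{proof}

\section{A finite dimensional reduction}\label{S:red}

In this section and the next we assume (H1)--(H4). A \emph{bump} is a translate $Q_i=Q_\pm(\cdot-\xi_i)$. We denote its radius by $R_i$ and its core by $C_i$. From now on, $Z_i$ and $\psi_i$ are the vector valued functions $Z$ and $(\psi_1,\dots,\psi_d)$ attached to this bump. A \emph{configuration} $P$ is a finite family of bumps, each with a parameter $t_i\in\R^{d_i}\subset\R^{d_i+N}$. The \emph{overlap} of two bumps is
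\[
o_{ij}=R_i+R_j-|\xi_i-\xi_j|.
\]
We say that $P$ is \emph{$\delta$-admissible} if $o_{ij}\le\delta$ for $i\ne j$ and $|t_i|\le\delta$ for all $i$. If $\delta$ is small, no ball $B_{R_i}(\xi_i)$ meets the core of another bump. Moreover no point lies in three of these balls, because three closed balls with disjoint interiors have no common point. \emph{All constants in this section are independent of the number of bumps.}

Let $\tau>0$ be small and $M$ large. Define the \emph{window}
\[
I(x)=[Q_i(x)-\tau,Q_i(x)+\tau]\ \text{ if }x\in C_i,\qquad I(x)=[-a,a]\ \text{ outside the cores}.
\]
Let $\pi_x$ be the projection of $\R$ onto $I(x)$, and set
\[
h(x,s)=f(\pi_xs)-M(s-\pi_xs).
\]
Outside the cores, $h$ is independent of $x$ and strictly decreasing in $s$. Let $H(x,\cdot)$ be the primitive of $h(x,\cdot)$ which equals $F$ on $I(x)$. Take a ball $\Omega$ containing all the $B_{R_i+2}(\xi_i)$, and define on $W_0^{1,p}(\Omega)\cap L^2(\Omega)$
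\[
J_P(u)=\int_\Omega\Big(\tfrac1p|\nabla u|^p-H(x,u)\Big)dx+\sum_i|\Lambda_i|^2,\qquad\Lambda_i=\langle Z_i,u-Q_i\rangle-t_i.
\]
This functional is coercive and weakly lower semicontinuous, so it has a minimizer. Its critical points solve
\begin{equation}\label{EL}
-\Delta_pu=h(x,u)-2\sum_iZ_i\cdot\Lambda_i.
\end{equation}
They are bounded, since the right hand side has the sign of $-u$ when $|u|$ is large. Hence they belong to $C(\overline\Omega)\cap C^1(\Omega)$. We extend them by zero.

\begin{prop}\label{red}
There is $M$ such that the following holds for all sufficiently small $\tau$ and some $\delta_0=\delta_0(\tau)>0$. If $P$ is $\delta$-admissible with $\delta\le\delta_0$, then $J_P$ has exactly one critical point $u_P$, and
\begin{itemize}
\item[$(i)$] $\|u_P-\sum Q_i\|_\infty\le\eps(\delta)\le\tau/2$, where $\eps(\delta)\to0$ as $\delta\to0$;
\item[$(ii)$] given $\eta>0$, if $\delta$ is small enough, the support of $u_P^+$ lies in the union of the balls $B_{R_i+\eta}(\xi_i)$ of the positive bumps, and the same holds for $u_P^-$ and the negative bumps.
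\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: comparison with disjoint bumps.} Define $\lambda>1$ by $1/\lambda=1-\delta/(2\min R_\pm)$, where $R_\pm$ is the radius of $Q_\pm$. Let
\[
V(x)=\sum_iQ_i\big(\xi_i+\lambda(x-\xi_i)\big).
\]
The supports of the terms have disjoint interiors, so $-\Delta_pV=\lambda^pf(V)$. We have $|V-\sum Q_i|\le C\delta$ everywhere, $|V-Q_i|\le C\delta$ on $B_{R_i}(\xi_i)$, and $|V|\le a/4$ outside the cores. Let $u$ be a critical point and $\omega=\|u-V\|_\infty$. We claim that, given $\theta\in(0,\tau]$, for $\delta$ small depending on $\theta$,
\begin{equation}\label{comp}
\omega\le\max\Big\{\theta,\ \max_{\bigcup C_i}|u-V|\Big\}\qquad\text{and}\qquad\omega\le4\tau.
\end{equation}
For such $\delta$, outside the cores, $h(x,V+\theta)<\lambda^pf(V)<h(x,V-\theta)$. Subtract the equations for $u$ and $V$ and test with $(u-V-\kappa)^+$ and $(u-V+\kappa)^-$, where $\kappa$ is the right hand side of the first inequality. This proves that inequality.

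Suppose that $\omega>4\tau$, and for instance that $\omega=\max(u-V)$. At points of a core where $u-V>\frac34\omega$ we have $u-\pi_xu\ge\frac14\omega$, provided $C\delta\le\tau$. At such points
\[
h(x,u)-2\sum_iZ_i\cdot\Lambda_i-\lambda^pf(V)\le C_1\omega-\tfrac14M\omega,
\]
with $C_1$ independent of $\tau$ and $M$. We fix $M>4C_1$, and also $M\ge|f'(Q_\pm)|$ on the cores. Testing with $(u-V-\frac34\omega)^+$ now gives a contradiction. This proves \eqref{comp}. In particular $|u|\le a$ outside the cores if $\tau$ is small.

\emph{Step 2: uniqueness.} If the assertion is false, there are $\tau_j\to0$ and $\delta_j$-admissible configurations with two distinct critical points $u_j,v_j$, where $\delta_j$ is as small as we like. By \eqref{comp}, $\omega_j=\|u_j-v_j\|_\infty\le8\tau_j$. By the comparison principle outside the cores, this maximum is attained in a core. Translate the center of that core to $0$, and pass to a subsequence along which its bump is the same ground state $Q$.

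Proposition~\ref{lin} applies. Indeed, $(a)$ follows from \eqref{EL} and \eqref{comp}. In $(b)$, $c_j$ is a difference quotient of $h(x,\cdot)$. In the core it is an average of $-M$ and of values of $f'$ on the window, so $c_j\le f'(Q)+o(1)$. Outside the core it is a difference quotient of $f$. We conclude that $(u_j-v_j)/\omega_j\to0$ uniformly on the core, a contradiction.

\emph{Step 3: proof of $(i)$ and $(ii)$.} Suppose that, for a sequence $\tau_j\to0$, the norm $\|u-V\|_\infty$ does not tend to $0$ uniformly as $\delta\to0$. Then there are $\theta_j\in(0,\tau_j]$ and critical points $u_j$ with $\omega_j=\|u_j-V\|_\infty>\theta_j$, for $\delta_j$ so small that \eqref{comp} holds with $\theta=\theta_j$ and $\delta_j\le\theta_j/j$. By \eqref{comp}, $\omega_j$ is attained in a core. We center it as before, and apply Proposition~\ref{lin} to $u_j$, $v_j=Q$ and $2\omega_j$. The contribution of $t_i$ to $(b)$ is $O(\delta_j)=o(\omega_j)$. We find $u_j-Q=o(\omega_j)$ on the core, again a contradiction.

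This proves $(i)$ for small $\delta_0$. In particular $u_P$ takes its values in the windows, so $h(x,u_P)=f(u_P)$. Now $(ii)$ follows from $(i)$ and Lemma~\ref{csp}.
\end{proof}

We fix a small $\tau$, and $\delta_0$ so small that $(ii)$ holds with $\eta=1$. Then $u_P$ has compact support and does not depend on $\Omega$. We set
\[
E(P)=J_P(u_P)=\min J_P,\qquad c(P)=\sum_iJ(Q_i).
\]

\begin{prop}\label{crit}
In the interior of the set of $\delta_0$-admissible configurations, $E$ is a $C^1$ function of $(\xi_i,t_i)$. If $P$ is a critical point of $E$, then all $\Lambda_i$ vanish, $u_P$ solves \eqref{eq}, and $J(u_P)=E(P)$.
\end{prop}

\begin{proof}
By uniqueness and the $C^{1,\alpha}$ estimates, $P\mapsto u_P$ is continuous in $C^1$. For $P'$ near $P$,
\[
J_{P'}(u_{P'})-J_P(u_{P'})\le E(P')-E(P)\le J_{P'}(u_P)-J_P(u_P).
\]
Both functions lie in the windows of both configurations, so only the terms $|\Lambda_i|^2$ contribute to these differences. It follows that $E$ is $C^1$, that $\nabla_{t_i}E$ consists of the first $d_i$ components of $-2\Lambda_i$, and that $\partial E/\partial\xi_{i,l}=2\Lambda_i\cdot\langle Z_i,\partial_lu_P\rangle$. An integration by parts gives $\langle Z_i,\partial_lu_P\rangle=\langle Z_i,\partial_lQ_i\rangle+O(\tau)$. The last $N$ components of these vectors form an invertible matrix, since $\tau$ is small. So $\nabla E=0$ implies $\Lambda_i=0$.
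\end{proof}

The next two lemmas say that bumps of the same sign attract and bumps of opposite signs repel.

\begin{lemma}\label{upper}
If $\delta_0$ is small, there are $C_0>0$ and a nondecreasing function $W$, with $W(o)=0$ for $o\le0$ and $W(o)>0$ for $0<o\le\delta_0$, such that
\[
E(P)\le c(P)-\frac14\sum_i|t_i|^2-\sum_{\rm same\ sign}W(o_{ij})+C_0\sum_{\rm opposite\ signs}o_{ij}^+
\]
for every $\delta_0$-admissible $P$. The last two sums run over unordered pairs.
\end{lemma}

\begin{proof}
Let $U_i=Q_i+t_i\cdot\psi_i$. Since $\nabla Q_i\ne0$ on the support of $\nabla\psi_i$, Taylor's formula gives $J(U_i)=J(Q_i)-\frac12|t_i|^2+o(|t_i|^2)$. The function $U=\max_iU_i^+-\max_iU_i^-$ lies in the windows and has $\Lambda_i=0$. Therefore $E(P)\le J(U)$.

The densities $\mathcal L(U)$ and $\sum\mathcal L(U_i)$ differ only on the intersections of two balls, and these sets are disjoint. For opposite signs, the difference is bounded and the intersection has measure $O(o_{ij}^+)$. For two positive bumps we use
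\[
\mathcal L(\max(Q_i,Q_j))=\mathcal L(Q_i)+\mathcal L(Q_j)-\mathcal L(\min(Q_i,Q_j)).
\]
Here $\mathcal L(\min(Q_i,Q_j))\ge|F(\min(Q_i,Q_j))|$. If $o=o_{ij}>0$, then $\min(Q_i,Q_j)\ge Q_+(R_+-o/4)$ on the ball of radius $o/4$ about the midpoint of the centers. Negative bumps are treated in the same way. We can take $W(o)=|B_{o/4}|\min_\pm|F(Q_\pm(R_\pm-o/4))|$.
\end{proof}

\begin{lemma}\label{lower}
For every $\eta>0$ there is $\delta(\eta)>0$ with the following property. Let $P$ be $\delta(\eta)$-admissible, with all $t_i=0$. Assume that $o_{ij}\le-\eta$ for all pairs of the same sign, and that $o_{ij}>0$ for some pair of opposite signs. Then $E(P)>c(P)$.
\end{lemma}

\begin{proof}
We may take $\eta$ small. According to the sign of $Q_i$, let $u_i$ be the restriction of $u_P^+$ or of $-u_P^-$ to $B_{R_i+\eta/3}(\xi_i)$. By Proposition~\ref{red}$(ii)$, $u_i$ has compact support in this ball, $u_P=\sum u_i$, and $u_iu_j=0$ for $i\ne j$. Thus $E(P)=\sum J_{P_i}(u_i)$, where $P_i$ consists of the single bump $Q_i$. The unique critical point of $J_{P_i}$ is $Q_i$. Hence $J_{P_i}(u_i)\ge J(Q_i)$, with equality only if $u_i=Q_i$. Equality cannot hold for both bumps of an overlapping pair.
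\end{proof}

\section{Existence result}\label{S:ex}

Let $\alpha=\pi/k$, $e_0=(1,0,\dots,0)$ and $e_1=(\cos\alpha,\sin\alpha,0,\dots,0)$. Let $\Pi_0$ and $\Pi_1$ be the hyperplanes spanned by $\{0\}\times\R^{N-2}$ and by $e_0$ and $e_1$ respectively. The reflections in $\Pi_0$ and $\Pi_1$, together with $O(N-2)$, generate a group $G_k=D_k\times O(N-2)$.

\begin{thm}\label{main}
Let $N\ge2$, $p>1$ and assume {\rm(H1)--(H4)}. For every sufficiently large $k$, equation \eqref{eq} has a $G_k$-invariant solution $u$ with compact support such that
\begin{itemize}
\item[$(i)$] $\mathcal O(u)$ is connected, and therefore so is the support of $u$;
\item[$(ii)$] $\{u>0\}$ is connected and $\{u<0\}$ has exactly $k$ components;
\item[$(iii)$] $u$ is not locally radial.
\end{itemize}
\end{thm}

The solution looks like a bicycle wheel. A rim of $2k$ bumps of alternating signs is under compression. It is held by $k$ spokes of positive bumps, whose inner ends touch and form a hub under tension.

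Write $R=R_+$ and $S=R_-$. Let $\delta<\delta_0$ be small; it will be fixed in Lemma~\ref{mono}, independently of $k$. Choose $\gamma>0$ such that
\begin{equation}\label{gamma}
2\gamma<\delta,\qquad4C_0\gamma<\min\{W(\delta),\delta^2/4\}.
\end{equation}
Let $n$ be the integer part of $(S-\gamma)/(2R\sin\alpha)$, so that
\begin{equation}\label{n}
2Rn\sin\alpha\to S-\gamma\quad\text{as }k\to\infty.
\end{equation}
We place positive bumps on the orbits of $r_1e_0,\dots,r_ne_0$ and negative bumps on the orbit of $se_1$. The parameters $t_1,\dots,t_{n+1}$ are constant along these $n+1$ orbits. Put $\xi=r_ne_0$ and $\xi'=se_1$. The $2k$ images of the pair $(\xi,\xi')$ are the \emph{rim pairs}. The overlaps along a spoke, between neighboring spokes, and in the rim are
\[
o_i=2R-(r_{i+1}-r_i),\qquad\hat o_i=2R-2r_i\sin\alpha,\qquad o_*=R+S-|\xi-\xi'|.
\]
Let $\mathcal D$ be the compact set of parameters $(r_i,s,t_i)$ defined by
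\[
\hat o_1\le\delta,\qquad o_i\le\delta\ \ (i<n),\qquad0\le o_*\le\delta,\qquad|t_i|\le\delta.
\]
Finally, let $e$ be the unit normal to $\Pi_1$ with $e\cdot e_0>0$.

\begin{lemma}\label{geom}
There are $C,d_1>0$, depending only on $R$ and $S$, such that the following holds for small $\delta$ and large $k$. Every configuration in $\mathcal D$ is $\delta$-admissible. A pair which contains a negative bump, and is not a rim pair, has overlap at most $-d_1$. Moreover $|\xi-\xi'-(R+S)e|\le C\sqrt\delta$.
\end{lemma}

\begin{proof}
Positive centers on different spokes are at distance at least $2r_1\sin\alpha\ge2R-\delta$. Since $r_n\ge r_1+(n-1)(2R-\delta)$ and $|s-r_n|\le R+S$, it follows from \eqref{n} that $r_n\sin\alpha$ and $s\sin\alpha$ are at least $R+S-C\delta$. We have $(\xi-\xi')\cdot e=r_n\sin\alpha$ and $|\xi-\xi'|\le R+S$, which gives the last assertion.

Next, $|r_ie_0-\xi'|^2=(r_i-s\cos\alpha)^2+s^2\sin^2\alpha$. For $i=n$ this yields $|r_n-s\cos\alpha|\le C\sqrt\delta$. For $i<n$ we deduce that $|r_ie_0-\xi'|^2\ge R^2+(R+S-C\delta)^2$. The spokes which are not adjacent to $\xi'$ are at distance at least $s\sin3\alpha\ge2(R+S)$ from $\xi'$. Two negative centers are at distance at least $2s\sin\alpha\ge2S+R$.
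\end{proof}

\begin{prop}\label{max}
For large $k$ there is a critical point $P\in\mathcal D$ of $E$ with $E(P)>c(P)$.
\end{prop}

\begin{proof}
The number $c=c(P)$ is constant on $\mathcal D$. We show first that $\max_{\mathcal D}E>c$. For $0<\eps\le\gamma/2$, take $t_i=0$ and
\[
r_i=(R+\theta)\Big(\frac1{\sin\alpha}+2(i-1)\Big),\qquad s=r_n\cos\alpha,
\]
where $\theta$ is determined by $r_n\sin\alpha=R+S-\eps$. Then $o_*=\eps$. By \eqref{n},
\[
\lim_{k\to\infty}\theta=\frac{R(\gamma-\eps)}{R+S-\gamma}>\theta_0:=\frac{R\gamma}{2(R+S)}.
\]
For large $k$ this configuration belongs to $\mathcal D$ and is $\eps$-admissible. Its overlaps between bumps of the same sign are at most $-\min\{2\theta_0,d_1\}$, a bound which does not depend on $\eps$. If $\eps$ is fixed small enough, Lemma~\ref{lower} gives $E>c$.

Let $P$ maximize $E$ on $\mathcal D$. Since $E(P)>c$, Lemma~\ref{upper} gives, after division by $k$,
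\begin{equation}\label{budget}
\sum_{i\le n}W(\hat o_i)+\sum_{i<n}W(o_i)+\frac14\sum_{i\le n+1}|t_i|^2<2C_0\,o_*.
\end{equation}
In particular $o_*>0$. Fix $\kappa\in(0,\delta)$. By \eqref{budget}, at most $K=2C_0\delta/W(\kappa)$ of the numbers $\hat o_i$ and $o_i$ exceed $\kappa$, and $K$ does not depend on $k$. So $\hat o_j\le\kappa$ for some $j\le K+1$, and
\[
r_n\ge r_j+(n-j)(2R-\kappa)-K\delta.
\]
Multiplying by $\sin\alpha$ and using \eqref{n}, we get
\[
|\xi-\xi'|\ge r_n\sin\alpha\ge R-\frac\kappa2+\Big(1-\frac\kappa{2R}\Big)(S-\gamma)-o(1).
\]
Taking $\kappa$ small and then $k$ large, we obtain $o_*\le2\gamma<\delta$. Now \eqref{budget} and \eqref{gamma} give $\hat o_1<\delta$, $o_i<\delta$ and $|t_i|<\delta$. Thus $P$ is interior to $\mathcal D$.

The function $E$ is invariant under orthogonal transformations. Its gradient at $P$ is therefore a $G_k$-invariant variation of the configuration. These variations are exactly those of $(r_i,s,t_i)$, so the gradient vanishes.
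\end{proof}

Let $u=u_P$. By Proposition~\ref{crit}, $u$ solves \eqref{eq} and $J(u)>c(P)$. By uniqueness, $u$ is $G_k$-invariant. Given a small $\eta>0$, we take $\delta$ so small that Proposition~\ref{red}$(ii)$ holds. Then, by Lemma~\ref{geom}, every regular zero of $u$ lies in the lens
\[
\Upsilon=B_{R+\eta}(\xi)\cap B_{S+\eta}(\xi')
\]
or in one of its images under $G_k$. Let $D$ be the nodal domain containing $\xi$.

\begin{lemma}\label{mono}
If $\eta$ and then $\delta$ are small enough, independently of $k$, then $\partial_eu\ge0$ in $\Upsilon$. At a regular zero $x_0\in\Upsilon$ we have $\partial_eu(x_0)>0$, and $\{u>0\}$ coincides with $D$ near $x_0$.
\end{lemma}

\begin{proof}
In this proof we place the origin at $\xi'+Se$. By Lemma~\ref{geom}, as $\eta,\delta\to0$ the two balls defining $\Upsilon$ converge to balls tangent at $0$, and $\Upsilon$ shrinks to $0$. There is a fixed ball $B_{2d_0}$ which meets no core and none of the other balls $B_{R_i+\eta}(\xi_i)$. The comparison principle holds in $B_{2d_0}$.

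Fix a small $\beta>0$, and let $\nu$ be any unit vector with $|\nu-e|\le\beta$. If $\beta$, and then $\eta$ and $\delta$, are small, the following holds. The parts of the two balls in the slab $|x\cdot\nu|\le5\beta$ lie in $B_{d_0/2}$. Moreover $x\cdot\nu<\beta/2$ in $B_{S+\eta}(\xi')$, and $x\cdot\nu>-\beta/2$ in $B_{R+\eta}(\xi)$.

For $\mu\in[-2\beta,-\beta]$, let $u^\mu$ be the reflection of $u$ in the plane $x\cdot\nu=\mu$. We compare $u$ and $u^\mu$ in the cap $B_{S+\eta}(\xi')\cap\{x\cdot\nu>\mu\}$. They agree on its flat face, and $u\ge0\ge u^\mu$ on its spherical face. Hence $u\ge u^\mu$ in the cap. It follows that $\partial_\nu u\ge0$ in $B_{2d_0}\cap\{-2\beta\le x\cdot\nu\le-\beta\}$. The same argument in the other ball gives $\partial_\nu u\ge0$ in $B_{2d_0}\cap\{\beta\le x\cdot\nu\le2\beta\}$.

For small $t>0$, compare $u(\cdot+t\nu)$ and $u$ in $B_{d_0}\cap\{-2\beta<x\cdot\nu<\beta\}$. We have $u(\cdot+t\nu)\ge u$ on the flat faces, and both functions vanish on the rest of the boundary. So $\partial_\nu u\ge0$ in this set, which contains $\Upsilon$. As $\nu$ ranges over a neighborhood of $e$, we get $\partial_eu>0$ at the regular zeros in $\Upsilon$. Starting from such a zero in the direction $e$, the function $u$ stays positive up to the plane $x\cdot e=\beta$. The endpoint lies in $B_{R-\beta/2}(\xi)$, where $u>0$ by Proposition~\ref{red}$(i)$.
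\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: $u$ has a regular zero.} Otherwise $u^+$ and $-u^-$ are solutions, by Lemma~\ref{split}$(i)$. Let $P_+$ and $P_-$ consist of the positive and of the negative bumps of $P$. The function $u^+$ lies in the windows of $P_+$ and has $\Lambda_i=0$, so it is the critical point of $J_{P_+}$. By Lemma~\ref{upper}, $J(u^+)\le c(P_+)$. Likewise $J(-u^-)\le c(P_-)$. This contradicts $J(u)>c(P)$. By symmetry, there is a regular zero $x_0\in\Upsilon$.

\emph{Step 2: the component of the rim.} Every nodal domain contains a core. Indeed, on a nodal domain which avoids the cores we have $uf(u)<0$, and testing with $u$ there gives a contradiction. So there are exactly $k$ negative nodal domains, one in each image of $B'=B_{S+\eta}(\xi')$.

Let $O$ be the component of $\mathcal O(u)$ containing $x_0$. By Lemma~\ref{mono}, it contains $\xi$ and $\xi'$. Each generator of $G_k$ fixes one of these points, so $O$ is $G_k$-invariant. We replace $u$ by $u\,\mathbf 1_O$, which is a solution by Lemma~\ref{split}. It satisfies $(i)$ and has $k$ negative nodal domains. Each of its positive nodal domains has a regular zero on its boundary, since $O$ is connected. By Lemma~\ref{mono}, each of them is an image of $D$.

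\emph{Step 3: the hub is closed.} Let $\Sigma$ be the open wedge where the polar angle of $(x_1,x_2)$ lies in $(-\alpha,\alpha)$. If $D$ meets $\partial\Sigma$, it contains a fixed point of each generator of $G_k$. Then $D$ is invariant, and $(ii)$ follows. Suppose instead that $D\subset\Sigma$, so that $u\le0$ on $\partial\Sigma$.

On the two faces of $\Sigma$ the normal derivative of $u$ vanishes, so $T\nu=-\mathcal L(u)\nu$ for their normals $\nu$. We integrate $\operatorname{div}(Te_0)=0$ over $\Sigma$. The two faces contribute equally. On the face contained in $\Pi_1$, $u$ and $\nabla u$ vanish outside $B'$. We obtain
\begin{equation}\label{force}
\int_{\Pi_1\cap B'}\mathcal L(u)=0.
\end{equation}
Let $\chi_\eps=\min(1,u^-/\eps)\mathbf 1_{B'}$, and let $A_\eps$ be the set of $x\in B'$ with $(x-\xi')\cdot e>0$ and $-\eps<u(x)<0$. Integrating $\operatorname{div}(\chi_\eps Te)$ over the half space $(x-\xi')\cdot e>0$, we find
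\[
\int_{\Pi_1}\chi_\eps\,\mathcal L(u)=-\frac1\eps\int_{A_\eps}\Big(\frac{|\nabla u|^p}{p'}+F(u)\Big)\partial_eu\,dx.
\]
As $\eps\to0$, the left hand side tends to $0$ by \eqref{force}. The term containing $F$ tends to $0$, because $F(u)=o(\eps)$ on $A_\eps$. Testing \eqref{eq} with $\chi_\eps$ shows that $\eps^{-1}\int_{A_\eps}|\nabla u|^p$ is bounded. All regular zeros in the closed half ball lie in $\Upsilon$, so $\nabla u\to0$ uniformly on $A_\eps\setminus\Upsilon$. Therefore
\[
\frac1\eps\int_{A_\eps\cap\Upsilon}|\nabla u|^p\,\partial_eu\,dx\to0.
\]
But the integrand is nonnegative by Lemma~\ref{mono}. It is bounded below by a positive constant near $x_0$, where $A_\eps$ has measure of order $\eps$. This contradiction proves $(ii)$.

\emph{Step 4: proof of $(iii)$.} If $u$ were locally radial, $x_0$ would lie on a sphere of regular zeros. The images of $\Upsilon$ are disjoint, so this sphere would be contained in $\Upsilon$. At a point where $e$ is tangent to the sphere we would have $\partial_eu=0$, contrary to Lemma~\ref{mono}.
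\end{proof}

\section{Power nonlinearities and steady Euler flows}\label{S:app}

\begin{thm}\label{powers}
Let $N\ge2$, $1<m<p$ and $m<q<p^*$. Then \eqref{model} satisfies {\rm(H1)--(H4)}. In particular, for every large $k$, the equation
\[
\Delta_pu+|u|^{q-2}u-|u|^{m-2}u=0
\]
has a solution with compact connected support and exactly $k+1$ nodal domains which is not locally radial.
\end{thm}

\begin{proof}
Conditions (H1)--(H3) are clear. Since $f$ is odd, it is enough to find $Q_+$. We adapt an argument which is classical for the nonlinear Schr\"odinger equation; see \cite{CGNT}.

Minimize $\frac1p\|\nabla u\|_p^p+\frac1m\|u\|_m^m$ under the constraint $\|u\|_q=1$. By Schwarz symmetrization we may use nonnegative, radial, nonincreasing functions. A minimizing sequence of such functions is compact in $L^q$, because $m<q<p^*$. The minimizer is bounded, since $q$ is subcritical. After a dilation and a multiplication by a constant, it becomes a solution $Q$ of \eqref{eq}. By Lemma~\ref{csp}, its support is a ball $\overline B_R$.

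The quantity $|Q'|^p/p'+F(Q)$ is nonincreasing and vanishes at $R$. So, at a critical point $r\in[0,R)$, we have $F(Q)\ge0$, hence $f(Q)>0$, and $r$ is a strict local maximum. This forces $r=0$, so $Q$ is a ground state. The second order condition at the minimum, extended from $\mathcal T$ by density, is
\begin{equation}\label{index}
\mathcal B(\psi,\psi)\ge0\quad\text{if }\psi\in\mathcal H\text{ and }\langle Q^{q-1},\psi\rangle=0.
\end{equation}

Let $w\not\equiv0$ be a bounded solution of \eqref{nd}. Suppose that $w$ has two zeros $r_1<r_2$ in $(0,R)$. A nonzero linear combination $\psi$ of $w\mathbf 1_{(0,r_1)}$ and $w\mathbf 1_{(r_1,r_2)}$ satisfies the constraint in \eqref{index}, and $\mathcal B(\psi,\psi)=0$. Hence $L\psi$ is a multiple of $Q^{q-1}$. As $\psi=0$ on $(r_2,R)$, we get $L\psi=0$ and then $\psi\equiv0$, a contradiction. So $w$ has at most one zero in $(0,R)$.

By Lemma~\ref{decay}, $w\to0$ at $R$. If, say, $w>0$ near $R$, then $\sigma w'$ is nondecreasing there and cannot be positive, so it is bounded. For $Y=Q$ and for $Y=\zeta$, the function $\sigma Y'$ is bounded and vanishes at $0$, and $Y(R)=0$. Integrating by parts, we obtain $\langle w,LY\rangle=0$. Now
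\[
LQ=(p-q)Q^{q-1}-(p-m)Q^{m-1},\qquad L\zeta=p\,(Q^{m-1}-Q^{q-1}).
\]
Since $q\ne m$, $w$ is orthogonal to $Q^{m-1}(Q^{q-m}-\kappa)$ for every $\kappa\in\R$. We can choose $\kappa$ so that this function changes sign exactly where $w$ does, with $\kappa=0$ if $w$ has no zero. This is a contradiction.
\end{proof}

Let $N=p=2$. If $u\in C^2$ solves \eqref{eq}, then $v=\nabla^\perp u$ is a steady solution of the incompressible Euler equations, with pressure $-\frac12|\nabla u|^2-F(u)$. It is shown in the appendix of \cite{EFR} that a compactly supported flow of this kind is locally radial if $v\in C^2$. Accordingly, the nonradial flows of \cite{EFR,EF} do not come from a single autonomous equation. The regularity assumption in this rigidity theorem is sharp in the H\"older scale.

\begin{coro}
For every $\alpha\in(0,1)$ there are infinitely many noncongruent, compactly supported steady Euler flows of class $C^{1,\alpha}(\R^2)$ which are not locally radial, and whose stream functions solve one and the same equation $\Delta u+f(u)=0$ in $\R^2$.
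\end{coro}

\begin{proof}
Apply Theorem~\ref{powers} with $N=p=q=2$ and $m=1+\alpha$. Then $f(u)\in C^\alpha$, and Schauder's estimates give $u\in C^{2,\alpha}$.
\end{proof}

\appendix
\section{}

Under the hypotheses of \cite{DGM}, Theorem~5.1 of that paper, applied with no nodes to $f(s)$ and to $-f(-s)$, provides a ground state of each sign. The following proposition, used once for each sign, shows that every such $f$ of class $C^1$ away from $0$ can be approximated by nonlinearities to which Theorem~\ref{main} applies.

\begin{prop}
Let $f$ satisfy {\rm(H1)--(H3)} and have a ground state $Q\ge0$. There are functions $g\in C_c^1(0,Q(0))$, arbitrarily small in $C^1$, such that $f+g$ has a nondegenerate nonnegative ground state.
\end{prop}

\begin{proof}
We may assume that \eqref{nd} has a bounded solution $w\not\equiv0$. Set $\varrho=r^{N-1}z^p$ and $\nu=(N-1)/(p-1)$. By \eqref{Theta} with $\mu=0$, the function $\Theta=w/z$ solves
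\begin{equation}\label{rho}
(\varrho\,\Theta')'+\nu\,r^{-2}\varrho\,\Theta=0.
\end{equation}
It is bounded near $R$, by Lemma~\ref{decay}. For any solution which is bounded near $R$, the flux $\varrho\,\Theta'$ has a limit at $R$, and this limit is zero by \eqref{edge}. Since $z$ decreases near $R$, it follows that $\Theta'=O(R-r)$.

Let $\varphi\in C_c^\infty(0,R)$ and $Q_\eps=Q+\eps\varphi$. Define $g_\eps$ by $(f+g_\eps)(Q_\eps)=-\Delta_pQ_\eps$. For small $\eps$, $Q_\eps$ is a ground state for $f+g_\eps$, and $g_\eps\to0$ in $C^1$ with support in a fixed compact subset of $(0,Q(0))$. Let $\Theta_\eps$ solve \eqref{rho} with the weight $\varrho_\eps$ of $Q_\eps$, and agree with $\Theta$ near $0$.

The conditions at $0$ in \eqref{nd} determine a bounded solution up to a factor. So, if $Q_\eps$ is degenerate, $\Theta_\eps$ is bounded near $R$. In that case $\varrho_\eps\Theta_\eps'\Theta-\varrho\,\Theta'\Theta_\eps$ vanishes near $0$ and at $R$. Integrating its derivative, we find that
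\[
\Phi(\eps):=\int_0^R(\varrho_\eps-\varrho)\big(\Theta'\Theta_\eps'-\nu r^{-2}\Theta\,\Theta_\eps\big)\,dr=0.
\]
It is therefore enough to choose $\varphi$ with $\Phi'(0)\ne0$. We have
\[
\Phi'(0)=-p\int_0^R\varphi'\,r^{N-1}z^{p-1}\big(|\Theta'|^2-\nu r^{-2}\Theta^2\big)\,dr.
\]
If this vanishes for all $\varphi$, the factor multiplying $\varphi'$ is constant. It tends to $0$ at $R$, so $|\Theta'|=\sqrt\nu\,|\Theta|/r$. Then $\Theta$ is a nonzero multiple of $r^{\pm\sqrt\nu}$, which contradicts $\Theta'=O(R-r)$.
\end{proof}

\end{document}
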